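\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\nrd}{nrd}

\title{Handle slides and arithmetic quotients\\ of the mapping class group}
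\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grunewald, Larsen, Lubotzky and Malestein showed that a mapping class group of genus at least three acts through an arithmetic group on each isotypic component of the homology of a $\phi$-redundant finite cover. We give a short proof. Such a cover is trivial over a handle, and the handle defines a grading of the relevant Lie algebra. Sliding the handle produces the parts of degree $\pm1$, and these generate all the root spaces. Raghunathan's theorem on root groups, which also ends the original proof, then applies. The argument treats all the components at once and shows that the image has finite index in the centralizer of the deck group in the integral symplectic group.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge 2$, with base point $\ast$ and fundamental group $T_g$. The action of the mapping class group $\Mod(\Sigma)$ on homology maps it onto $\Sp(2g,\Z)$. By passing to finite covers, Looijenga \cite{Loo97} (for abelian covers) and then Grunewald, Larsen, Lubotzky and Malestein \cite{GLLM} found many other arithmetic groups that are virtual quotients of $\Mod(\Sigma)$. Our aim is to prove the main theorem of \cite{GLLM} by a much shorter route.

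We first set up the representations. Let $p\colon T_g\to H$ be an epimorphism onto a finite group, let $\tilde\Sigma\to\Sigma$ be the associated cover, and fix a point $\tilde\ast$ over $\ast$. Put $V_\Z=\HH_1(\tilde\Sigma,\Z)$ and $V=\HH_1(\tilde\Sigma,\Q)$, with intersection form $\omega$. The finite index subgroup
\[
\Gamma=\{f\in\Mod(\Sigma,\ast)\mid p\circ f_*=p\}
\]
consists of the classes having a lift that fixes $\tilde\ast$ and commutes with $H$. These lifts define a homomorphism $\rho\colon\Gamma\to\Sp(V_\Z)^H$ to the centralizer of $H$. The map $p$ is \emph{$\phi$-redundant} if $p=p'\circ\phi$, where $\phi\colon T_g\to F_g$ is an epimorphism onto the free group of rank $g$ and $p'$ kills a member of some free basis.

Write $\Q[H]=A_0\times\dots\times A_\ell$ with $A_i$ simple and $A_0=\Q$ the trivial factor, and let $e_i$ be the unit of $A_i$. The involution $\tau(h)=h^{-1}$ of $\Q[H]$ preserves each $A_i$ (Section \ref{sub:basis}). Let $L_i$ be the center of $A_i$, let $K_i=L_i^\tau$, and let $\mathfrak O_i=e_i\Z[H]$. Set $r_0=g$ and $r_i=g-1$ for $i\ge1$. The \emph{standard} skew-Hermitian form on $A_i^{2r_i}$ is given on the basis $x_1,\dots,x_{r_i},y_1,\dots,y_{r_i}$ by
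\begin{equation}\label{eq:std}
\langle x_j,y_k\rangle=\delta_{jk},\qquad \langle x_j,x_k\rangle=\langle y_j,y_k\rangle=0 .
\end{equation}
Let $\mc G_i$ be its isometry group, an algebraic group over $K_i$. Let $\mc G_i^1$ be the subgroup of elements of reduced norm $1$, and let $\Omega_i$ be the stabilizer of $\mathfrak O_i^{2r_i}$ in $\mc G_i^1(K_i)$. When $p$ is $\phi$-redundant, Lemma \ref{lem:basis} identifies $M_i=e_iV$ with this standard module. Restricting $\rho$ to $M_i$ then gives $\rho_i\colon\Gamma\to\mc G_i(K_i)$.

The next two statements are Theorems 1.6 and 1.8 of \cite{GLLM}.

\begin{theorem}\label{thm:main}
If $g\ge3$ and $p$ is $\phi$-redundant, then $\rho_i(\Gamma)$ is commensurable with $\Omega_i$ for every $i$.
\end{theorem}

\begin{theorem}\label{thm:quotient}
If $H$ can be generated by fewer than $g$ elements, then for every $i$ some finite index subgroup of $\Mod(\Sigma)$ maps onto a finite index subgroup of $\Omega_i$.
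\end{theorem}

It costs nothing to handle the components simultaneously, so we prove the following stronger statement.

\begin{theorem}\label{thm:all}
If $g\ge3$ and $p$ is $\phi$-redundant, then $\rho(\Gamma)$ has finite index in $\Sp(V_\Z)^H$.
\end{theorem}

The proof in \cite{GLLM} maps the handlebody group onto $\Aut(F_g)$ and invokes the arithmeticity theorem of Grunewald and Lubotzky \cite{GL} to control a Levi subgroup. It then fills out two unipotent radicals by an irreducibility argument for each type of involution, with a separate discussion for $g=3$. The last step is a theorem of Raghunathan \cite{Rag92}.

The closest later work is that of Looijenga \cite{Loo21}, who avoids $\Aut(F_g)$ by constructing equivariant mapping classes directly. His setting is wider than ours, since he allows branching and needs no handlebody. He obtains the conclusion of Theorem \ref{thm:all} for covers that are trivial over a subsurface of genus two. For covers trivial over a subsurface of genus one he obtains arithmeticity one component at a time, with some exceptions. The genus two hypothesis does not cover Theorem \ref{thm:main}: for $g=3$ it forces $H$ to be abelian. His algebraic argument first treats a hyperbolic plane over $\Z[H]$, with a list of cases of real rank one, and then develops an arithmeticity criterion for larger modules.

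The idea here is to use the parabolic subgroups attached to a single handle. Redundancy gives a one-holed torus over which the cover is trivial (Section \ref{sub:handle}). It splits $V$ as $X\oplus W\oplus Y$, where $X$ and $Y$ are spanned by the lifts of its two core curves. Placing these summands in degrees $-1,0,1$ grades the Lie algebra $\fg$ of the target group, and $\fg_{1}\cong W\cong\fg_{-1}$. Every integral class in $W$ is represented by a loop, and sliding one foot of the handle around that loop realizes the corresponding element of $\fg_{\pm1}$ (Section \ref{sec:slides}). Since the loop need not be simple, all of $\fg_{\pm1}$ is obtained at once. Brackets of these elements give every root space (Section \ref{sec:roots}). There is no induction, no appeal to \cite{GL}, no computation with matrices and no exceptional representation. The one deep input is Raghunathan's theorem, in the same form in which \cite{GLLM} uses it.

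Several ingredients are borrowed. Handle slides are classical, and on homology they act as the Eichler transformations that figure in \cite{Loo21}. Venkataramana \cite{Ven14} and Salter and Tshishiku \cite{ST} prove arithmeticity of other monodromy groups by finding lattices in opposite two-step unipotent radicals, in the latter case by point pushing. It is known that the theorem of \cite{Rag92} extends to lattices in any two opposite unipotent radicals (see \cite[Theorem 1]{Ven22} and the references there). We do not need to quote this extension, because Section \ref{sec:roots} reaches the root groups directly. The chain complex in Lemma \ref{lem:basis}, the use of Kronecker's theorem in Lemma \ref{lem:group}, and the removal of the base point in Section \ref{sub:forget} follow \cite{GLLM}.

Section \ref{sec:target} describes the target group. Sections \ref{sec:slides} and \ref{sec:roots} contain the topological and the algebraic halves of the argument, and Section \ref{sec:image} deduces the three theorems. In Sections \ref{sec:target}--\ref{sec:roots}, $p$ is $\phi$-redundant.

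\subsection{Index of notation}

\noindent
$V_\Z,\ V,\ \omega$: the homology of $\tilde\Sigma$ and its intersection form\\
$A_i,\ e_i,\ M_i$: a simple factor of $\Q[H]$, its unit, and the component $e_iV$\\
$G,\ \fg$: the $\Q$-group $\prod_i\Res_{K_i/\Q}\mc G_i^1$ and its Lie algebra over $\Q$\\
$N(\Z)$: for a $\Q$-subgroup $N$ of $G$, the stabilizer of $V_\Z$ in $N(\Q)$\\
$a,\ b$: the core curves of the trivial handle, with lifts $\tilde a,\tilde b$ through $\tilde\ast$\\
$X,\ W,\ Y$: the summands of $V$ of degrees $-1,0,1$\\
$\fg_j,\ \fg^\alpha$: the part of $\fg$ of degree $j$, and the root space of $\alpha$

\section{The cover and the target group}\label{sec:target}

\subsection{A trivial handle}\label{sub:handle}

Two classical facts translate redundancy into topology. First, every epimorphism $\phi\colon T_g\to F_g$ is induced by identifying $\Sigma$ with the boundary of a handlebody $\mc H$ and $F_g$ with $\pi_1(\mc H,\ast)$; see \cite[Theorem 5.2]{Jaco} or \cite{LR}. Second, every automorphism of $\pi_1(\mc H,\ast)$ is induced by a homeomorphism of $(\mc H,\ast)$ \cite{Gri,McM,Zie}.

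On a standard handle of $\mc H$ there are simple loops $a,b\subset\Sigma$, crossing at $\ast$ and otherwise disjoint, such that $\phi(b)=1$ and $\phi(a)$ belongs to a free basis. By the second fact we may arrange that $\phi(a)$ is the basis element killed by $p'$. Then $p(a)=p(b)=1$. The cover is therefore trivial over a regular neighborhood $\Sigma'$ of $a\cup b$, which is a one-holed torus.

\subsection{A standard basis}\label{sub:basis}

The involution $\tau$ permutes the $e_i$. It fixes each of them, because the coefficient of $1$ in $e_i\tau(e_i)$ is a nonzero sum of squares. The Reidemeister pairing
\[
\langle x,y\rangle=\sum_{h\in H}\omega(x,hy)\,h\qquad(x,y\in V)
\]
is $\Q[H]$-linear in $x$ and satisfies $\langle y,x\rangle=-\tau\langle x,y\rangle$. It follows that the $M_i$ are mutually orthogonal and that the pairing on $M_i$ takes values in $A_i$. An $H$-linear map preserves this pairing exactly when it preserves $\omega$.

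\begin{lemma}\label{lem:basis}
The module $M_i$ has an $A_i$-basis $x_1,\dots,x_{r_i},y_1,\dots,y_{r_i}$ satisfying \eqref{eq:std}.
\end{lemma}

\begin{proof}
The cover extends to an $H$-cover $\tilde{\mc H}\to\mc H$, and $\tilde{\mc H}$ is a handlebody. So $V\to\HH_1(\tilde{\mc H},\Q)$ is onto, and its kernel $P$ is an $H$-invariant Lagrangian. As $\mc H$ retracts to a rose with $g$ petals, cellular chains give an exact sequence
\[
0\to V/P\to\Q[H]^g\to\Q[H]\to\Q\to0 .
\]
By semisimplicity, $V/P\cong\Q[H]^{g-1}\oplus\Q$. The Lagrangian complements of $P$ form an affine space on which $H$ acts affinely, so averaging gives an invariant one, $P'$. Then $e_iP'$ is free of rank $r_i$ over $A_i$. Choose a basis $x_j$ of it.

Taking the coefficient of $1$ identifies $\Hom_{A_i}(e_iP',A_i)$ with the $\Q$-dual of $e_iP'$, and carries $\langle-,y\rangle$ to $\omega(-,y)$. Hence $y\mapsto\langle-,y\rangle$ is a $\tau$-semilinear bijection $e_iP\to\Hom_{A_i}(e_iP',A_i)$. Let the $y_k$ correspond to the basis dual to the $x_j$. Since $P$ and $P'$ are invariant and isotropic, \eqref{eq:std} holds.
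\end{proof}

\subsection{The group $G$}

We now have $\Sp(V)^H=\prod_i\mc G_i(K_i)$. Let $G=\prod_i\Res_{K_i/\Q}\mc G_i^1\subset\Sp(V)$.

\begin{lemma}\label{lem:group}
Let $g\ge3$.
\begin{itemize}
\item[(a)] Each $\mc G_i^1$ is connected and absolutely almost simple, of $K_i$-rank at least $2$.
\item[(b)] $G(\Z)$ has finite index in $\Sp(V_\Z)^H$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i$ and omit it from the notation. If $\dim_LA=n^2$, then $\End_A(M)$ is a central simple $L$-algebra of degree $d=2rn\ge4$. Its adjoint involution $\sigma$ agrees with $\tau$ on $L$. For any central simple algebra with involution, the group defined by $\sigma(c)c=1$ and $\nrd(c)=1$ is a $K$-form of $\SL_d$ when $L\ne K$, and of $\Sp_d$ or $\SO_d$ when $L=K$ \cite[Section 2.3.3]{PR}. Among these only $\SO_4$ fails to be almost simple. It does not occur: if $d=4$ and $L=K$, then $A=K$ and the form is alternating. The maps $x_j\mapsto t_j^{-1}x_j$, $y_j\mapsto t_jy_j$ form a $K$-split torus of dimension $r\ge2$ in $\mc G^1$. This proves (a).

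For (b), let $c\in\Sp(V_\Z)^H$ and $\nu=\nrd(c|_M)\in L$. As $c$ preserves a lattice, $\nu$ is an algebraic integer, and $\sigma(c)c=1$ gives $\tau(\nu)\nu=1$. Every embedding $L\to\C$ has the form $z\mapsto\chi(z)/\chi(1)$ for an irreducible character $\chi$ of $H$, so it turns $\tau$ into complex conjugation. Thus all conjugates of $\nu$ have modulus $1$. By Kronecker's theorem, $\nu$ is one of the finitely many roots of unity in $L$.
\end{proof}

\section{Unipotent elements from handle slides}\label{sec:slides}

\subsection{Sliding the handle}

Replace $\Sigma'$ by a disc to get a closed surface $S$. Doing the same to each of the $|H|$ copies of $\Sigma'$ in $\tilde\Sigma$ gives an $H$-cover $\tilde S\to S$. The surface $\tilde\Sigma$ is the connected sum of $\tilde S$ with $|H|$ tori. In particular $\tilde S$ is connected, and
\[
V=X\oplus W\oplus Y,\qquad X=\Q[H]\,\tilde a,\quad W=\HH_1(\tilde S,\Q),\quad Y=\Q[H]\,\tilde b .
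\]
Here $X$ and $Y$ are free of rank one, isotropic, and dual under $\omega$, and $W=(X\oplus Y)^\perp$.

\begin{lemma}\label{lem:slide}
For every $w\in\HH_1(\tilde S,\Z)$ there is $u\in\rho(\Gamma)$ with
\[
(u-1)Y=0,\qquad (u-1)W\subset Y,\qquad (u-1)\tilde a\in w+Y .
\]
The same holds with $(\tilde a,Y)$ replaced by $(\tilde b,X)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first statement. Cutting $\Sigma$ along $b$ gives $S$ with the interiors of two disjoint discs $D_0,D_1$ removed, and $a$ becomes an arc from $\partial D_0$ to $\partial D_1$. Likewise, cutting $\tilde\Sigma$ along all lifts of $b$ gives a subsurface $C\subset\tilde S$, and $\tilde a$ becomes an arc in $C$ ending at a point $z$ over $\partial D_1$. The homology of $C$ is generated by the boundary circles together with cycles outside the preimage of $\Sigma'$. Consequently:
\begin{equation}\label{eq:cycle}
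\text{a cycle in $C$ with class $v$ in $\tilde S$ has its class in $\tilde\Sigma$ in $v+Y$.}
\end{equation}

Represent $w$ by a loop $\tilde\gamma$ in $\tilde S$ based at $z$ and avoiding the discs over $D_0$. Let $\gamma$ be its image in $S$, and push $D_1$ around $\gamma$ (see \cite[Section 4.2]{FM}). This is an isotopy $f_t$ of $S$, starting at the identity and fixing $D_0$ pointwise, which carries the base point of $\gamma$ along $\gamma$ and ends with $f_1$ equal to the identity on $D_1$.

Lift it to an isotopy $\tilde f_t$ of $\tilde S$ starting at the identity. Each $\tilde f_t$ commutes with $H$ and is the identity over $D_0$. Because $\tilde\gamma$ is closed, $\tilde f_1$ fixes $z$, and so by equivariance it is the identity over $D_1$ too. Regluing $C$, we obtain a homeomorphism of $\tilde\Sigma$ that commutes with $H$ and fixes every lift of $b$ pointwise. In particular it fixes $\tilde\ast$, so its action $u$ on $V$ lies in $\rho(\Gamma)$. Clearly $(u-1)Y=0$.

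For a cycle $c$ in $C$, the cycle $\tilde f_1(c)-c$ is null-homologous in $\tilde S$. So $(u-1)W\subset Y$ by \eqref{eq:cycle}. During the isotopy the initial point of the arc $\tilde a$ stays fixed and its endpoint traces $\tilde\gamma$. Hence the cycle $\tilde f_1(\tilde a)-\tilde a$ is homologous to $\tilde\gamma$ in $\tilde S$, and \eqref{eq:cycle} gives $(u-1)\tilde a\in w+Y$.
\end{proof}

\subsection{The grading}

Give $X,W,Y$ the degrees $-1,0,1$, and let $\lambda(t)$ act by $t^j$ in degree $j$. This map commutes with $H$, preserves $\omega$, and has reduced norm $1$ on each $M_i$. Thus $\lambda$ is a cocharacter of $G$ defined over $\Q$, and
\[
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2,
\]
where $\fg_j$ consists of the elements of $\fg\subset\End(V)$ that raise degree by $j$. Let $U^\pm$ be the unipotent $\Q$-subgroup with Lie algebra $\fu^\pm=\fg_{\pm1}\oplus\fg_{\pm2}$.

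\begin{prop}\label{prop:degreeone}
Let $g\ge3$.
\begin{itemize}
\item[(a)] The logarithms of the elements of $\rho(\Gamma)\cap U^\pm$ span $\fu^\pm$ modulo $\fg_{\pm2}$.
\item[(b)] Every simple ideal of $\fg$ contains a nonzero element of $\fg_1$.
\end{itemize}
\end{prop}

\begin{proof}
The map $\fg_1\to W$, $\xi\mapsto\xi\tilde a$, is injective. Indeed, if $\xi\tilde a=0$ then $\xi X=0$, so $\omega(\xi W,X)=-\omega(W,\xi X)=0$. As $\xi W\subset Y$, this forces $\xi W=0$. Finally, $\xi Y=0$ for reasons of degree.

For $u$ as in Lemma \ref{lem:slide}, $u-1$ strictly raises degree. So $u$ is unipotent and lies in $G$, its logarithm lies in $\fu^+$, and the degree one part of $\log u$ sends $\tilde a$ to $w$. The classes $w$ span $W$. Hence $\fg_1\to W$ is an isomorphism and these degree one parts span $\fg_1$. The same argument with $\tilde b$ applies to $\fg_{-1}$, proving (a).

By Lemma \ref{lem:group}(a), the simple ideals of $\fg$ are the $e_i\fg$. The isomorphism above takes $e_i\fg_1$ onto $e_iW$, which has dimension $(2r_i-2)\dim_\Q A_i>0$ by Lemma \ref{lem:basis}. This proves (b).
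\end{proof}

\section{From degree one to the root groups}\label{sec:roots}

Let $g\ge3$ and $\Delta=\rho(\Gamma)\cap G(\Z)$. Choose a maximal $\Q$-split torus of $G$ containing the image of $\lambda$. Each of its roots $\alpha$ has a \emph{degree} $j$, determined by $\fg^\alpha\subset\fg_j$. The root group $U_\alpha$ is the unipotent $\Q$-subgroup with Lie algebra $\fg^\alpha\oplus\fg^{2\alpha}$, where the second summand may be zero.

\begin{prop}\label{prop:roots}
For every root $\alpha$, the group $\Delta\cap U_\alpha$ has finite index in $U_\alpha(\Z)$.
\end{prop}

\begin{proof}
Let $\fs$ be the set of nilpotent $\xi\in\fg$ such that $\exp(m\xi)\in\Delta$ for some integer $m\ge1$. Suppose that $N$ is a unipotent $\Q$-subgroup of $G$ with Lie algebra $\fn$, and let $N'$ be the Zariski closure of $\Delta\cap N$. A Zariski dense subgroup of the integer points of a unipotent $\Q$-group has finite index in them (Mal'cev; see \cite[Theorem 2.1]{Rag72}). Applied to $N'$, this shows that $\fs\cap\fn$ is the Lie algebra of $N'$. Therefore:
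\begin{equation}\label{eq:malcev}
\text{$\fs\cap\fn$ is a Lie subalgebra, and if $\fn\subset\fs$ then $[N(\Z):\Delta\cap N]<\infty$.}
\end{equation}
So it suffices to show that every root space lies in $\fs$.

Let $\fp=\fg_{-1}\oplus\fg_1$ be the odd part of $\fg$. As for any $\Z/2$-graded Lie algebra, $\fp+[\fp,\fp]$ is an ideal. It meets every simple ideal by Proposition \ref{prop:degreeone}(b), so it equals $\fg$. Comparing degrees gives
\begin{equation}\label{eq:brackets}
\fg_{\pm2}=[\fg_{\pm1},\fg_{\pm1}],\qquad \fg_0=[\fg_1,\fg_{-1}] .
\end{equation}

By Proposition \ref{prop:degreeone}(a), the subalgebra $\fs\cap\fu^+$ maps onto $\fu^+/\fg_2$. Since $\fg_2$ is central in $\fu^+$, this subalgebra contains $[\fg_1,\fg_1]=\fg_2$, and so it is all of $\fu^+$. In the same way $\fu^-\subset\fs$. This accounts for the roots of nonzero degree.

Now let $\alpha$ have degree zero. By \eqref{eq:brackets}, $\fg^\alpha$ is spanned by the sets $[\fg^\beta,\fg^{\beta'}]$, where $\beta,\beta'$ are roots of degrees $1,-1$ with $\beta+\beta'=\alpha$. Such roots are linearly independent: by degrees, a linear relation between them would force $\beta+\beta'=0$. Thus both are positive for some ordering of the roots. Applying \eqref{eq:malcev} to the unipotent group of all positive roots, we get $[\xi,\xi']\in\fs$ for all $\xi\in\fg^\beta$ and $\xi'\in\fg^{\beta'}$. Applying it to $U_\alpha$, we get $\fg^\alpha\subset\fs$.
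\end{proof}

\section{Arithmeticity of the image}\label{sec:image}

\subsection{Proofs of Theorems \ref{thm:all} and \ref{thm:main}}

We use the following result, which is Theorem 1.2 of \cite{Rag92} for rings of integers.

\begin{theorem}[Raghunathan]\label{thm:rag}
Let $\mc G$ be a simply connected, absolutely almost simple matrix group over a number field $K$, of $K$-rank at least $2$. Fix a maximal $K$-split torus and a nonzero ideal $\mathfrak a$ of $\mc O_K$. Then the congruence subgroups of level $\mathfrak a$ of the root groups generate a subgroup of finite index in $\mc G(\mc O_K)$.
\end{theorem}

By Lemma \ref{lem:group}(a), the theorem applies to the simply connected cover of each $\mc G_i^1$. The root groups of $G$ are the restrictions of scalars of those of the $\mc G^1_i$, and these lift isomorphically to the covers. In a unipotent group, every arithmetic subgroup contains a congruence subgroup. An isogeny takes arithmetic subgroups to arithmetic subgroups \cite[Theorem 4.1]{PR}. So Proposition \ref{prop:roots} and Theorem \ref{thm:rag} show that $\Delta$ contains an arithmetic subgroup of every factor of $G$. Hence $\Delta$ has finite index in $G(\Z)$, and Lemma \ref{lem:group}(b) gives Theorem \ref{thm:all}.

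The groups $G(\Z)$ and $\prod_i\Omega_i$ are the stabilizers in $G(\Q)$ of two lattices in $V$, so they are commensurable. Thus $\rho(\Gamma)$ is commensurable with $\prod_i\Omega_i$. Projecting to the $i$th factor gives Theorem \ref{thm:main}. \qed

\subsection{Forgetting the base point: proof of Theorem \ref{thm:quotient}}\label{sub:forget}

Suppose first that $g\ge3$. Let $\phi$ be induced by a handlebody. Let $p'$ send one basis element of $F_g$ to $1$ and the other $g-1$ to generators of $H$. Then $p=p'\circ\phi$ is $\phi$-redundant. By Theorem \ref{thm:main}, $\rho_i(\Gamma)$ contains a torsion-free finite index subgroup $\Omega'$ of $\Omega_i$, and $\Gamma'=\rho_i^{-1}(\Omega')$ has finite index in $\Mod(\Sigma,\ast)$.

The kernel of $\Mod(\Sigma,\ast)\to\Mod(\Sigma)$ consists of the inner automorphisms of $T_g$ \cite[Section 4.2]{FM}. Conjugation by $t\in T_g$ acts on $V$ as the deck transformation $p(t)$, which has finite order. So $\rho_i$ is trivial on the intersection of this kernel with $\Gamma'$. It therefore descends to an epimorphism onto $\Omega'$ from the image of $\Gamma'$ in $\Mod(\Sigma)$.

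If $g=2$, then $\Mod(\Sigma)$ has finite index subgroups that map onto free groups of every finite rank \cite{Kor}. The arithmetic group $\Omega_i$ is finitely generated \cite[Theorem 4.2]{PR}, so it is a quotient of one of these subgroups. \qed

\end{document}
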